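\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{\bf Degenerate braidings and the representation theory of M\"obius covariant nets}
\author{Claude}
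\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact Lie group $G$ with a central element $z$ of order two, we construct a split M\"obius covariant local net $\A_G$ on the circle and determine all its locally normal representations on separable Hilbert spaces. We prove that these representations are completely reducible and that the irreducible ones are in bijection with the irreducible representations of $G$. We also prove that the braided category of sectors is the symmetric category $\Rep(G,z)$. Thus every unitary symmetric fusion category containing a fermion is the full category of sectors of such a net. In particular, a split net with finitely many sectors, all of finite dimension, need not have a nondegenerate braiding, and the dichotomy of Longo and Xu is false without diffeomorphism covariance. These results follow from a theorem on an arbitrary net with a compact Lie group of symmetries: after tensoring with a suitable generalized free Fermi field, its orbifold has no twisted sectors.
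\end{abstract}

\section{Introduction}

In four-dimensional quantum field theory, the localized superselection sectors of finite dimension form a symmetric tensor category. By a theorem of Doplicher and Roberts \cite{DR2}, this category comes from a compact group. For a M\"obius covariant local net on the circle, the sectors form a braided tensor category, and one expects the opposite extreme: only the vacuum sector should have trivial monodromy with every sector. Rehren \cite{R} and Fredenhagen, Rehren and Schroer \cite{FRS} showed that, when there are finitely many sectors, this nondegeneracy is the condition under which the statistics yields a unitary representation of the modular group. In these works it is a hypothesis. A basic problem is whether it follows from the axioms.

Two theorems give positive answers under additional assumptions. Kawahigashi, Longo and M\"uger \cite{KLM} proved nondegeneracy for completely rational nets, that is, for split and strongly additive nets whose two-interval inclusion has finite index. Longo and Xu \cite{LX} proved a dichotomy for split diffeomorphism covariant nets: if all irreducible sectors have conjugates, then the net is completely rational or has uncountably many irreducible sectors. For these nets, finiteness of the representation theory therefore implies nondegeneracy, and even the split property is automatic \cite{MTW}. Recently Dong, Ren, Xu and Zhu \cite{DRXZ} proved a counterpart for vertex operator algebras, namely that a simple unitary vertex operator algebra is rational if and only if it is $C_2$-cofinite. The results of \cite{LX} and \cite{DRXZ} depend on the Virasoro symmetry. The familiar split nets without this symmetry are generated by derivatives of the $U(1)$-current \cite{Y,GLW}. They have continuous families of sectors and do not decide the problem. To our knowledge, it has been open whether nondegeneracy and the dichotomy hold for split nets that are only M\"obius covariant.

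In the present paper, we show that both fail, and that the braiding can be completely degenerate. Let $G$ be a compact Lie group and $z\in G$ a central element of order two. We take a multiplet of generalized free Fermi fields of dimension $3/2$ on which $z$ acts as $-1$, and let $\A_G$ be the net of $G$-invariants. This is a split M\"obius covariant local net. We prove that every representation of $\A_G$ is a direct sum of sectors contained in the Fock space, and that the category of sectors is the symmetric category $\Rep(G,z)$ (Theorems \ref{sectors} and \ref{category}). We do not assume that a representation is covariant, has positive energy or has finite index.

It follows that every unitary symmetric fusion category containing a fermion is the full category of sectors of a split net (Corollary \ref{realize}). The smallest example has exactly two sectors, and its monodromy is trivial. None of the nets $\A_G$ satisfies the dichotomy (Corollary \ref{counter}).

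That a fixed point net has a \emph{subcategory} of sectors of this form goes back to Doplicher, Haag and Roberts \cite{DHR,DR1}. The point is that there are no other sectors. An orbifold of a completely rational net by a nontrivial finite group always has twisted sectors \cite{M,KLX}, and these make its braiding nondegenerate. For a Fermi field of dimension $3/2$, the anticommutator of the mode of frequency $r$ with its adjoint is a positive multiple of $r^2-\frac14$. Every nontrivial twist produces a mode with $|r|<\frac12$, and so is excluded by positivity. We use this to prove a more general result: if $\B$ is any net with a compact Lie group of symmetries, then the orbifold of the tensor product of $\B$ with these fermions has no twisted sectors (Theorem \ref{main}).

The proofs need the theorem of Shale and Stinespring \cite{SS} and the extension of sectors to a larger net by means of charge transporters, which is the method underlying \cite{LR,M,KLX}. We prove the version of this extension that we use, since we cannot assume strong additivity.

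The sections are arranged as follows. Section 2 introduces the Fermi net $\F$ and the fixed point nets. In Section 3, we show that $\F$ has only the Fock representation. In Subsection 4.1, we extend a representation of a fixed point net to the charged fields over the universal cover of the circle, and in Subsection 4.2, we prove that this extension descends to the circle. The category of sectors is computed in Section 5.

\section{The Fermi net $\F$ and fixed point nets}

All Hilbert spaces in this paper are separable. An \emph{interval} is a nonempty, nondense, connected open subset $I$ of $S^1=\R/2\pi\Z$, and $I'$ is the interior of its complement.

We briefly recall the basic notions and refer to \cite{GF,GL} for details. By a \emph{net} we mean a M\"obius covariant local net. This is an inclusion preserving family of von Neumann algebras $\A(I)$ on a Hilbert space such that the algebras of disjoint intervals commute. It is covariant under a positive energy representation of $PSL(2,\R)$. Up to a phase, there is a unique invariant unit vector $\Omega$, and it is cyclic for the family. We shall use the following consequences of these axioms:
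\begin{enumerate}
\item $\Omega$ is cyclic and separating for each $\A(I)$.
\item $\A(I)'=\A(I')$ (Haag duality).
\item $\A(I)$ is a factor of type III, unless the Hilbert space is $\C\Omega$.
\end{enumerate}
A net is \emph{split} if there is a type I factor between $\A(I)$ and $\A(K)$ whenever $\overline{I}\subset K$. This holds if $e^{-tL_0}$ is of trace class for every $t>0$, where $L_0$ generates the rotations \cite{BDL}.

A \emph{representation} $\pi$ of an inclusion preserving family $\A(I)$ is a family of unital normal representations $\pi_I$ of the algebras $\A(I)$ on one nonzero Hilbert space, such that $\pi_K$ extends $\pi_I$ for $I\subset K$. A \emph{sector} is a unitary equivalence class of representations. When we count sectors, we count the irreducible ones.

Fix a nonzero finite-dimensional real inner product space $E$, with orthonormal basis $e_1,\dots,e_n$. Let $X$ be the real Sobolev space of functions $f:\R\to E$ that are locally of class $H^1$ and satisfy $f(\theta+2\pi)=-f(\theta)$. Write $f=\sum_{r\in\Z+\frac12}f_re^{ir\theta}$ and define
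\begin{equation}\label{form}
B(f,g)=\frac{1}{2\pi}\int_0^{2\pi}\Big(\langle f',g'\rangle-\frac14\langle f,g\rangle\Big)d\theta
=\sum_{r\in\Z+\frac12}\Big(r^2-\frac14\Big)\langle f_r,g_r\rangle .
\end{equation}
This form is positive semidefinite, with null space
$$N=E\cos(\theta/2)+E\sin(\theta/2).$$
Thus $H=X/N$ is a real Hilbert space with inner product $B$, and its norm is equivalent to the quotient norm. Let $q:X\to H$ be the quotient map. The formula $(Jf)_r=-i\,\mathrm{sgn}(r)f_r$ defines an operator on $X$ and an orthogonal complex structure on $H$, both denoted by $J$.

For an interval $I$, let $X(I)$ consist of the functions in $X$ that vanish outside the preimage of $I$. The smooth functions supported over compact subsets of $I$ are dense in $X(I)$. Put $H(I)=q(X(I))$. This subspace is closed because $N$ is finite dimensional.

\begin{lemma}\label{duality}
We have $H(I)^{\perp}=H(I')$.
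\end{lemma}

\begin{proof}
The two spaces $H(I)$ and $H(I')$ are orthogonal by (\ref{form}). If $q(f)\perp H(I)$, then $f''+\frac14f=0$ over $I$ in the sense of distributions. So $f$ agrees over $I$ with an element $f_0$ of $N$. By continuity, $f-f_0\in X(I')$.
\end{proof}

Identify $f\in X$ with the odd function on $\R^2\setminus\{0\}$ that is homogeneous of degree one and takes the value $f(\theta)$ at $(\cos\frac\theta2,\sin\frac\theta2)$. Then $SL(2,\R)$ acts on $X$. It preserves $N$, which is the space of linear functions, and an element $\gamma$ maps $X(I)$ onto $X(\gamma I)$. The complexified Lie algebra acts through $d/d\theta$ and the operators
$$e^{ir\theta}\longmapsto i\Big(r\mp\frac12\Big)e^{i(r\pm1)\theta}.$$
These formulas show that the action on $H$ commutes with $J$. It preserves $B$, since the numbers $w_r=r^2-\frac14$ satisfy $(r-\frac12)w_{r+1}=(r+\frac32)w_r$. This is the usual realization of $(H,J)$ as $n$ copies of the discrete series representation of lowest weight $3/2$.

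Let $\Hi_\F$ be the fermionic Fock space over $(H,J)$, with vacuum $\Omega$. For $f\in H$, let $\psi(f)$ be the sum of the creation and annihilation operators of $f$. Then
\begin{equation}\label{car}
\psi(f)^*=\psi(f),\qquad \psi(f)\psi(g)+\psi(g)\psi(f)=2B(f,g),
\end{equation}
and these operators act irreducibly. For $f\in X$, we write $\psi(f)$ for $\psi(q(f))$. Define
$$\F(I)=\{\psi(f)\mid f\in H(I)\}''.$$
The groups $SL(2,\R)$ and $O(E)$ act on $\Hi_\F$ by second quantization, and the two actions commute. Both $-1\in O(E)$ and the rotation by $2\pi$ act as the parity operator. Algebras of disjoint intervals commute in the graded sense. Hence $\F$ is a M\"obius covariant Fermi net, and $\Omega$ is cyclic and separating for each $\F(I)$ \cite{CKL}. We also have
\begin{equation}\label{trace}
\mathrm{Tr}_{\Hi_\F}\,e^{-tL_0}=\prod_{k\ge1}\big(1+e^{-t(k+1/2)}\big)^n<\infty\qquad(t>0).
\end{equation}

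Now fix a closed subgroup $G\subset O(E)$ containing $-1$. Let $\B$ be a net on $\Hi_\B$ on which $G$ acts by internal symmetries. This means that $G$ has a continuous unitary representation on $\Hi_\B$ that fixes the vacuum, commutes with the M\"obius group and normalizes each $\B(I)$. We assume that $-1$ acts trivially on $\Hi_\B$. The trivial net $\B=\C$ is allowed.

\begin{defn}
On $\Hi=\Hi_\B\otimes\Hi_\F$, with the diagonal action of $G$, let
$$\D(I)=\B(I)\,\overline{\otimes}\,\F(I),\qquad \A(I)=\D(I)^G,\qquad \Hi_0=\Hi^G.$$
When $\B=\C$, we denote $\A$ by $\A_G$.
\end{defn}

Since $-1\in G$, the elements of $\A(I)$ are even. Therefore $\A(I)$ commutes with $\D(I')$. The vacuum is cyclic and separating for $\D(I)$. So restriction to $\Hi_0$ is faithful on each $\A(I)$, and averaging over $G$ shows that the vacuum is cyclic for $\A(I)$ in $\Hi_0$. The rotation by $2\pi$ is trivial on $\Hi_0$. Thus $\A$, restricted to $\Hi_0$, is a net. It is nontrivial because it contains the operators $\sum_i\psi(fe_i)\psi(ge_i)$ for scalar functions $f,g$ supported over an interval. By (\ref{trace}), the net $\A_G$ is split.

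A \emph{multiplet} in $\F(I)$ is a $G$-invariant subspace $\hh\subset\F(I)$ with a basis $v_1,\dots,v_d$ such that
$$v_i^*v_j=\delta_{ij},\qquad \sum_iv_iv_i^*=1.$$
It is a unitary representation of $G$, with orthonormal basis $\{v_i\}$. The next lemma is of a standard type; see \cite{DR1} and, for its first step, \cite{C}.

\begin{lemma}\label{multiplet}
Every finite-dimensional nonzero unitary representation of $G$ is equivalent to a multiplet in $\F(I)$. Moreover, $\D(I)$ is generated by $\A(I)$ and $\F(I)$.
\end{lemma}

\begin{proof}
Let $C=\F(I)\cap\A_G(I)'$. Since $\A_G(I)$ is a factor, $C^G=\C$. For an ergodic action of a compact group, all isotypic subspaces are finite dimensional \cite{HLS}. Each isotypic subspace $C_\sigma$ is invariant under the one-parameter group of M\"obius transformations preserving $I$. So $C_\sigma\Omega$ is a finite-dimensional invariant subspace for this group. The group has no eigenvectors in $\Omega^\perp$, because the matrix coefficients of $SL(2,\R)$ on $\Omega^\perp$ vanish at infinity \cite{HM}. Hence $C_\sigma\Omega\subset\C\Omega$. Since $\Omega$ is separating, we obtain $C=\C$.

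Let $\sigma$ be a nontrivial irreducible representation of $G$. It occurs in a tensor power of the complexification of the faithful representation $E$. For orthonormal scalar functions $f_1,\dots,f_k$ supported over $I$, the products $\psi(f_1e_{i_1})\cdots\psi(f_ke_{i_k})$ span a copy of the $k$-th tensor power. Thus $\sigma$ occurs in $\F(I)$.

Consider $\mathcal{L}=(\F(I)\otimes\End(\C\oplus\sigma))^G$, and let $p_0$ and $p_\sigma$ be the projections onto the two summands. Since $C=\C$, the center of $\mathcal{L}$ lies in $\C p_0+\C p_\sigma$. Since $\sigma$ occurs in $\F(I)$, we have $p_0\mathcal{L}p_\sigma\ne0$. So $\mathcal{L}$ is a factor. It is of type III because $p_0\mathcal{L}p_0\cong\A_G(I)$. Hence there is $v\in\mathcal{L}$ with $v^*v=p_\sigma$ and $vv^*=p_0$. The entries of $v$ span a multiplet equivalent to $\sigma$. The trivial representation is realized by $\C1$. Direct sums are realized as $\sum_ks_k\hh_k$, where $s_k\in\A_G(I)$ are isometries with $\sum_ks_ks_k^*=1$.

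Finally, suppose that $x_1,\dots,x_d\in\D(I)$ transform under $G$ in the same way as the basis $v_1,\dots,v_d$ of a multiplet. Then $A=\sum_ix_iv_i^*$ belongs to $\A(I)$, and $x_i=Av_i$. Such elements $x_i$ span a weakly dense subspace of $\D(I)$ by the Peter--Weyl theorem.
\end{proof}

\section{Representations of $\F$}

In this section, we prove that every representation of $\F$ is a multiple of the Fock representation. We first change $J$ slightly so that it respects a decomposition of $H$ into local pieces.

\begin{lemma}\label{splitting}
There exist intervals $I_1,I_2$, an orthogonal decomposition $H=H_1\oplus H_2\oplus H_3$ and an orthogonal complex structure $J_1$ preserving the three summands, such that $H_1\subset H(I_1)$, $H_2\subset H(I_2)$, $\dim H_3<\infty$ and $J_1-J$ is a Hilbert--Schmidt operator.
\end{lemma}

\begin{proof}
Choose a smooth function $\varphi:\R\to\R$ that vanishes on $[-\frac\pi4,\frac\pi4]$ and satisfies $\varphi(\theta+\pi)=\varphi(\theta)+\pi$. Define a bounded operator $R$ on $X$ by
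$$(Rf)(\theta)=\cos\varphi(\theta)\,f(\theta)+\sin\varphi(\theta)\,f(\theta+\pi).$$
Since $f(\theta+2\pi)=-f(\theta)$, we have $R^2=1$. So $P=\frac12(1+R)$ is an idempotent. Let
$$I_0=\Big(-\frac\pi4,\frac\pi4\Big),\qquad I_1=(I_0+\pi)',\qquad I_2=I_0'.$$
Then $Pf=f$ for $f\in X(I_0)$, and $PX\subset X(I_1)$. The closed subspace $H_*=q(PX)$ therefore satisfies $H(I_0)\subset H_*\subset H(I_1)$. By Lemma \ref{duality}, $H_*^\perp\subset H(I_2)$.

The operator $J$ commutes with translation by $\pi$. Consider its commutator with multiplication by a smooth periodic function $a$. In the Fourier basis, the $(r,s)$ entry vanishes unless $r$ and $s$ have opposite signs. In that case its absolute value is $2|a_{r-s}|$, which decays faster than any power of $|r|+|s|$. Thus $[J,P]$ is Hilbert--Schmidt on $X$.

Let $p$ be the orthogonal projection onto $H_*$. For $f\in PX$, we have
$$(1-p)Jq(f)=(1-p)\,q([J,P]f).$$
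The surjection $q:PX\to H_*$ has a bounded right inverse. So $(1-p)Jp$ is Hilbert--Schmidt, and so is its adjoint. It follows that
$$J_0=pJp+(1-p)J(1-p)$$
is a skew-adjoint operator that commutes with $p$ and differs from $J$ by a Hilbert--Schmidt operator.

In particular, $H_3=\ker J_0$ is finite dimensional. Its dimension is even, since the parity of the dimension of the kernel is constant along a continuous path of real skew-adjoint Fredholm operators \cite{AS}, and $J+t(J_0-J)$ is such a path. Let $J_1$ be the phase in the polar decomposition of $J_0$ on $H_3^\perp$, and any orthogonal complex structure on $H_3$. Since $J_0^*J_0-1$ is Hilbert--Schmidt, so are $|J_0|-1$ and $J_1-J$. The subspaces $H_1=pH_3^\perp$ and $H_2=(1-p)H_3^\perp$ have the required properties.
\end{proof}

\begin{thm}\label{fock}
Every representation $\Pi$ of $\F$ is unitarily equivalent to a multiple of the defining representation on $\Hi_\F$.
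\end{thm}

\begin{proof}
Let $f\in X$ be smooth. Choose a finite smooth partition of unity $\{\chi_\alpha\}$ on $S^1$, with $\chi_\alpha$ supported in an interval $K_\alpha$, and put
$$\Psi(f)=\sum_\alpha\Pi_{K_\alpha}(\psi(\chi_\alpha f)).$$
Passing to common refinements shows that $\Psi(f)$ is independent of the choices, and that $\Psi(f)=\Pi_I(\psi(f))$ if $f$ is supported over $I$. Any two sufficiently short intervals lie in a common interval. So by bilinearity, the operators $\Psi(f)$ satisfy (\ref{car}). In particular, $\|\Psi(f)\|^2=B(f,f)$. Hence $\Psi$ extends to $H$, and $\Psi(f)=\Pi_I(\psi(f))$ for all $f\in H(I)$.

We use the notation of Lemma \ref{splitting}. Choose orthonormal bases $h_{l,1},h_{l,2},\dots$ of the complex Hilbert spaces $(H_l,J_1)$ for $l=1,2,3$, and put
$$a_{l,j}=\tfrac12\big(\psi(h_{l,j})+i\psi(J_1h_{l,j})\big),\qquad
A_{l,j}=\tfrac12\big(\Psi(h_{l,j})+i\Psi(J_1h_{l,j})\big).$$
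By the theorem of Shale and Stinespring \cite{SS}, two complex structures whose difference is Hilbert--Schmidt define equivalent Fock representations. So $\Hi_\F$ is also the Fock space for the annihilation operators $a_{l,j}$. For $l=1,2$, the projections
$$Q_{l,k}=\bigwedge_{j>k}(1-a_{l,j}^*a_{l,j})\in\F(I_l)$$
therefore increase to $1$ as $k\to\infty$. By normality, the projections
$$\Pi_{I_l}(Q_{l,k})=\bigwedge_{j>k}(1-A_{l,j}^*A_{l,j})$$
also increase to $1$. They all commute with one another.

Consequently, every nonzero closed subspace invariant under $\Psi(H)$ contains a nonzero vector annihilated by all but finitely many $A_{l,j}$. Apply to it a longest product of the remaining operators $A_{l,j}$ that does not annihilate it. The result is a nonzero vector annihilated by every $A_{l,j}$, and this vector generates a copy of the Fock representation. By Zorn's lemma, $\Psi$ is a multiple of $\psi$. A unitary operator implementing this equivalence intertwines the actions of each $\F(I)$, again by normality.
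\end{proof}

\section{Representations of fixed point nets}

We now fix a representation $\pi$ of $\A$ on a Hilbert space $\Hi_\pi$. In this section, elements of $\A(I)$ are viewed as operators on $\Hi$, and restriction to $\Hi_0$ is always indicated.

\subsection{Extension over the real line}

By an \emph{arc} we mean a nonempty open interval $\tI\subset\R$ of length less than $2\pi$. Its image in $S^1$ is denoted by $I$.

\begin{prop}\label{extension}
There are unital normal representations $\Pi_{\tI}$ of $\D(I)$ on $\Hi$, one for each arc $\tI$, with the following properties:
\begin{enumerate}
\item $\Pi_{\tK}$ extends $\Pi_{\tI}$ if $\tI\subset\tK$.
\item $\Pi_{\tI}$ and $\Pi_{\tI+2\pi}$ agree on $\A(I)$.
\item The representation of $\A$ obtained by restriction contains $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $\A(I)$ is a type III factor. So we can choose, for each interval $I\subset S^1$, a unitary operator $W_I:\Hi_\pi\to\Hi_0$ such that
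$$W_I\pi_I(A)W_I^*=A|_{\Hi_0}\qquad(A\in\A(I)).$$
Suppose that two arcs $\tI$ and $\tK$ have nonempty intersection $\tL$. Then $W_KW_I^*$ commutes with $\A(L)|_{\Hi_0}$. By Haag duality and the faithfulness of restriction, there is a unique unitary element $u_{\tK\tI}\in\A(L')$ such that
$$u_{\tK\tI}|_{\Hi_0}=W_KW_I^*.$$

If three arcs have a common point, the three corresponding unitaries lie in a single local algebra. They satisfy the cocycle identity on $\Hi_0$, and hence on $\Hi$. Thus the $u_{\tK\tI}$ are constant transition functions, for an open cover of $\R$ by connected sets, of a principal bundle. Its structure group is the group of unitary operators on $\Hi$ commuting with $G$, with the discrete topology. Since $\R$ is simply connected, this bundle is trivial. So there are unitary operators $t_{\tI}$ commuting with $G$ such that
$$t_{\tK}=u_{\tK\tI}\,t_{\tI}\qquad\text{whenever }\tI\cap\tK\ne\emptyset .$$
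Define
$$\Pi_{\tI}(x)=t_{\tI}^*\,x\,t_{\tI}\qquad(x\in\D(I)).$$
If $\tI\subset\tK$, then $u_{\tK\tI}\in\A(I')$ commutes with $\D(I)$. This proves the first property.

For the second, write $\tI=(a,b)$ and choose $c,d$ with $b<c<d<a+2\pi$. The arcs $\tK_1=(a,d)$ and $\tK_2=(c,b+2\pi)$ contain $\tI$ and $\tI+2\pi$, respectively. Their intersection is $\tL=(c,d)$. Let $u=u_{\tK_2\tK_1}$ and $A\in\A(I)$. Since $I\subset K_1\cap K_2$, the operator $u|_{\Hi_0}=W_{K_2}W_{K_1}^*$ commutes with $A|_{\Hi_0}$. Both $u$ and $A$ lie in $\A(L')$, on which restriction is faithful. So $uA=Au$ on $\Hi$, and
$$\Pi_{\tI+2\pi}(A)=t_{\tK_2}^*At_{\tK_2}=t_{\tK_1}^*u^*Au\,t_{\tK_1}=\Pi_{\tI}(A).$$

Finally, each $t_{\tI}$ preserves $\Hi_0$. The unitary operator $W=W_I^*t_{\tI}|_{\Hi_0}$ is the same for any two intersecting arcs, and hence for all arcs. For $A\in\A(I)$, we obtain $\Pi_{\tI}(A)|_{\Hi_0}=W^*\pi_I(A)W$. This proves the third property.
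\end{proof}

\subsection{Triviality of the monodromy}

For $f,g\in C_c^\infty(\R,E)$, put
$$(\tau f)(\theta)=-f(\theta-2\pi),\qquad f^\flat=\sum_{k\in\Z}\tau^kf\in X,$$
$$b(f,g)=\frac1{2\pi}\int_\R\Big(\langle f',g'\rangle-\frac14\langle f,g\rangle\Big)d\theta .$$
If $f$ is supported in an arc $\tI$, define $\Psi(f)=\Pi_{\tI}(\psi(f^\flat))$. Using partitions of unity, we extend $\Psi$ to a real linear map from $C_c^\infty(\R,E)$ to the bounded self-adjoint operators on $\Hi$. We have
\begin{equation}\label{localcar}
\Psi(f)\Psi(g)+\Psi(g)\Psi(f)=2b(f,g)
\end{equation}
whenever $f$ and $g$ are supported in a common arc.

For a real scalar test function $f$, write
$$\Psi_i(f)=\Psi(fe_i),\qquad \Psi_i'(f)=\Psi(\tau fe_i).$$
Note that $(\tau f)^\flat=f^\flat$. If $f$ and $g$ are supported in $\tI$, then $\sum_i\psi(f^\flat e_i)\psi(g^\flat e_i)\in\A(I)$. So the second property in Proposition \ref{extension} gives
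\begin{equation}\label{bilinear}
\sum_i\Psi_i(f)\Psi_i(g)=\sum_i\Psi'_i(f)\Psi'_i(g).
\end{equation}
We recover the fields from these bilinear expressions by taking weak limits, in the spirit of Langerholc and Schroer \cite{LS}.

\begin{lemma}\label{matrix}
There are self-adjoint central elements $m_{ji}$ of the von Neumann algebra generated by all $\Psi(f)$ such that $\sum_im_{ji}m_{ki}=\delta_{jk}$ and
\begin{equation}\label{monodromy}
\Psi_j'(g)=\sum_im_{ji}\Psi_i(g)\qquad(g\in C_c^\infty(\R,\R)).
\end{equation}
\end{lemma}

\begin{proof}
Fix an arc $\tI$. The scalar version of $b$ is positive definite on $C_c^\infty(\tI,\R)$, because no nonzero element of $N$ vanishes on an open set. Choose a $b$-orthonormal sequence $f_1,f_2,\dots$ in this space.

We first show that $y_a=\psi(f_a^\flat e_j)\psi(f_a^\flat e_i)$ converges weakly to $\delta_{ij}$ on $\Hi_\F$ as $a\to\infty$. For $i=j$, we have $y_a=1$. Let $i\ne j$. The vectors $f_a^\flat e_i$ tend weakly to $0$ in $H$. So the commutator of $y_a$ with any fixed polynomial in the fields tends to $0$ in norm. Also, $y_a\Omega=f_a^\flat e_j\wedge f_a^\flat e_i$ tends weakly to $0$. Since the $y_a$ are bounded and $\Omega$ is cyclic, $y_a\to0$ weakly. By normality, we conclude that
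\begin{equation}\label{limit}
\Psi_j(f_a)\Psi_i(f_a)\to\delta_{ij},\qquad \Psi'_j(f_a)\Psi'_i(f_a)\to\delta_{ij}
\end{equation}
in the weak operator topology.

This has the following consequence:
\begin{itemize}
\item[$(*)$] If $x_1,\dots,x_n$ are bounded operators and $\sum_ix_i\Psi_i(g)=0$ for all $g$ supported in some arc, then $x_1=\dots=x_n=0$.
\end{itemize}
Indeed, take $g=f_a$ for a sequence in that arc, multiply on the right by $\Psi_j(f_a)$, and use (\ref{limit}).

After passing to a subsequence, we may assume that the weak limits
\begin{equation}\label{defm}
m_{ji}=\lim_{a\to\infty}\Psi_j'(f_a)\Psi_i(f_a)
\end{equation}
exist. Put $f=f_a$ in (\ref{bilinear}), multiply on the left by $\Psi_j'(f_a)$ and take the limit. We obtain (\ref{monodromy}) for $g$ supported in $\tI$. By $(*)$, intersecting arcs give the same operators $m_{ji}$. So these operators are independent of the arc and of the sequence, and (\ref{monodromy}) holds for all $g$.

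Let $g$ be supported in $(c-\frac\pi4,c+\frac\pi4)$. Compute (\ref{defm}) using the arc $(c-\frac{5\pi}4,c-\frac{3\pi}4)$. The supports of $g$ and $f_a$ are disjoint and lie in a common arc, and the same is true of $g$ and $\tau f_a$. By (\ref{localcar}), $\Psi_k(g)$ anticommutes with both $\Psi_i(f_a)$ and $\Psi_j'(f_a)$. Hence it commutes with $m_{ji}$. By linearity, $m_{ji}$ commutes with every $\Psi(f)$. By (\ref{defm}), it belongs to the von Neumann algebra that these operators generate. So it is central.

Taking adjoints in (\ref{monodromy}) and using $(*)$ gives $m_{ji}^*=m_{ji}$. Finally, take $g$ supported in an arc with $b(g,g)=1$. Computing the anticommutator of $\Psi_j'(g)$ and $\Psi_k'(g)$ from (\ref{monodromy}) gives $\sum_im_{ji}m_{ki}=\delta_{jk}$.
\end{proof}

\begin{prop}\label{untwisted}
We have $m_{ji}=\delta_{ji}$. Consequently, $\Pi_{\tI}=\Pi_{\tI+2\pi}$ on $\D(I)$ for every arc $\tI$.
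\end{prop}

\begin{proof}
Consider the $C^*$-algebra generated by the $\Psi(f)$ and the $m_{ji}$. Its irreducible representations separate its elements. So it suffices to prove $m_{ji}=\delta_{ji}$ in an arbitrary irreducible representation, which we suppress from the notation. There the $m_{ji}$ are real scalars, and $Me_j=\sum_im_{ji}e_i$ defines an element $M\in O(E)$. With $T=M^{-1}\tau$, formula (\ref{monodromy}) says that $\Psi(Tf)=\Psi(f)$ for all $f\in C_c^\infty(\R,E)$.

We claim that for all $f,g\in C_c^\infty(\R,E)$,
\begin{equation}\label{globalcar}
\Psi(f)\Psi(g)+\Psi(g)\Psi(f)=2\sum_{k\in\Z}b(T^kf,g).
\end{equation}
By bilinearity, we may assume that $f$ and $g$ are supported in arcs of length $\pi/2$. Both sides are unchanged when $f$ is replaced by $Tf$. So we may also assume that the midpoints of these arcs are at distance at most $\pi$. Then the two supports lie in a common arc, and the terms with $k\ne0$ vanish. Thus (\ref{globalcar}) follows from (\ref{localcar}).

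Let $F:\R\to E$ be any smooth function with
\begin{equation}\label{twist}
F(\theta+2\pi)=-M^{-1}F(\theta).
\end{equation}
Choose $\chi\in C_c^\infty(\R,\R)$ with $\sum_k\chi(\theta-2\pi k)=1$, and let $f=\chi F$. Then $\sum_kT^kf=F$. Since $M$ is orthogonal, (\ref{globalcar}) gives
\begin{equation}\label{positive}
0\le\Psi(f)^2=\frac1{2\pi}\int_0^{2\pi}\Big(|F'|^2-\frac14|F|^2\Big)d\theta .
\end{equation}

Suppose that $M\neq1$. Then $-M^{-1}$ has an eigenvalue $e^{2\pi i\lambda}$ with $-\frac12<\lambda<\frac12$. Let $v$ be a corresponding unit eigenvector in the complexification of $E$. The real and imaginary parts of $e^{i\lambda\theta}v$ satisfy (\ref{twist}). Adding (\ref{positive}) for these two functions gives $0\le\lambda^2-\frac14$, a contradiction. So $M=1$.

By (\ref{monodromy}), $\Pi_{\tI}$ and $\Pi_{\tI+2\pi}$ now agree on generators of $\F(I)$. They agree on $\A(I)$ by Proposition \ref{extension}. By normality and Lemma \ref{multiplet}, they agree on $\D(I)$.
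\end{proof}

\begin{thm}\label{main}
For every representation $\pi$ of $\A=(\B\otimes\F)^G$, there is a representation $\pi^\B$ of $\B$ such that $\pi$ is contained in the restriction of $\pi^\B\otimes\mathrm{id}_\F$ to $\A$.
\end{thm}

\begin{proof}
By Propositions \ref{extension} and \ref{untwisted}, the $\Pi_{\tI}$ define a representation $\Pi$ of $\D$ on the circle whose restriction to $\A$ contains $\pi$. By Theorem \ref{fock}, we can identify its Hilbert space with $\mathcal{K}\otimes\Hi_\F$ so that $\Pi_I(x)=1\otimes x$ for $x\in\F(I)$.

Fix $I$. Every sufficiently short interval $K$ lies together with $I$ in a larger interval. So $\Pi_I(\B(I))$ commutes with $1\otimes\F(K)$ for all such $K$. By partitions of unity, these algebras $\F(K)$ generate all bounded operators on $\Hi_\F$. Hence $\Pi_I(y)=\pi^\B_I(y)\otimes1$ for $y\in\B(I)$, where $\pi^\B$ is a representation of $\B$ on $\mathcal{K}$. By normality, $\Pi_I=\pi_I^\B\otimes\mathrm{id}$.
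\end{proof}

\begin{rema}
Theorem \ref{main} applies to any compact Lie group $G_0$ of internal symmetries of any net $\B$. Take a faithful orthogonal representation $E_0$ of $G_0$, and let $E=\R\oplus E_0$ and $G=G_0\times\{\pm1\}$. The situation is different for ordinary free fermions. Their form $B$ is the $L^2$ inner product, which is positive for every boundary condition (\ref{twist}). So the argument of Proposition \ref{untwisted} excludes nothing, in agreement with the existence of twisted sectors in \cite{M,KLX}.
\end{rema}

\section{The category of sectors of $\A_G$}

From now on, $\B=\C$. For a finite-dimensional nonzero unitary representation $\sigma$ of $G$, let $\pi_\sigma$ be the representation $A\mapsto A\otimes1$ of $\A_G$ on $(\Hi_\F\otimes\sigma)^G$. This space is nonzero by Lemma \ref{multiplet}.

\begin{thm}\label{sectors}
As $\sigma$ runs through the equivalence classes of irreducible representations of $G$, the representations $\pi_\sigma$ are irreducible and pairwise inequivalent. Every representation of $\A_G$ is a direct sum of them.
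\end{thm}

\begin{proof}
Let $K_1\subset K_2\subset\cdots$ be intervals whose union is the complement of a point. Modulo $N$, every element of $X$ vanishes at that point. So $\bigcup_kH(K_k)$ is dense in $H$, and $\bigcup_k\F(K_k)$ is a $\sigma$-weakly dense subalgebra of the bounded operators on $\Hi_\F$. Averaging over $G$ is a normal map. Therefore the algebras $\A_G(K_k)$ generate the commutant of $G$ on $\Hi_\F$. This proves the first statement. It also shows that the representation of $\A_G$ on $\Hi_\F$ is a direct sum of the irreducible representations $\pi_\sigma$.

By Theorem \ref{main}, every representation of $\A_G$ is contained in a multiple of the representation on $\Hi_\F$. The second statement follows.
\end{proof}

Fix an interval $I$. Let $\mathrm{DHR}(\A_G)$ be the category of those representations on $\Hi_0$ that are finite direct sums of irreducible ones and agree with the vacuum representation on $\A_G(I')$. We recall its structure from \cite{FRS,GL}. An object restricts to an endomorphism of $\A_G(L)$ for every interval $L\supset I$, and the tensor product is composition. The braiding is
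$$\varepsilon(\rho_1,\rho_2)=u^*\rho_1(u).$$
Here $u\in\A_G(L)$ is a unitary intertwiner from $\rho_2$ to a representation localized in an interval $K\subset L$ that is disjoint from $I$ and lies on a prescribed side of it.

For a central element $z\in G$ with $z^2=1$, let $\Rep(G,z)$ be the category of finite-dimensional unitary representations of $G$, graded by the action of $z$. Its symmetry is the flip, multiplied by $-1$ on the tensor product of two odd vectors.

\begin{thm}\label{category}
The category $\mathrm{DHR}(\A_G)$ is equivalent to $\Rep(G,-1)$ as a unitary braided tensor category. In particular, its braiding is symmetric, and $\pi_\sigma$ has dimension $\dim\sigma$ and conjugate $\pi_{\bar\sigma}$.
\end{thm}

\begin{proof}
We use the construction of \cite{DR1}. By Lemma \ref{multiplet}, the multiplets in $\F(I)$, with $G$-linear maps as morphisms, realize all nonzero objects of $\Rep(G,-1)$. Multiplication of operators identifies $\hh\otimes\kk$ with the multiplet $\hh\kk$.

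For a multiplet $\hh$ with basis $\{v_i\}$, put
$$\rho_\hh(A)=\sum_iv_iAv_i^*.$$
If $A$ belongs to a local algebra of $\A_G$, this operator commutes with $G$. So we obtain a representation of $\A_G$ on $\Hi_0$. It is localized in $I$ because the $v_i$ commute with $\A_G(I')$. The map $\xi\otimes v\mapsto v\xi$ is a $G$-equivariant unitary operator from $\Hi_\F\otimes\hh$ onto $\Hi_\F$. On the invariant vectors, it gives an equivalence $\pi_\hh\cong\rho_\hh$.

A $G$-linear map $t:\hh\to\kk$ gives the intertwiner $\sum_it(v_i)v_i^*\in\A_G(I)$ from $\rho_\hh$ to $\rho_\kk$. Multiplying this operator on the right by $v_j$ recovers $t(v_j)$. We also have $\rho_\hh\rho_\kk=\rho_{\hh\kk}$. Thus $\hh\mapsto\rho_\hh$ is a faithful unitary tensor functor. By Theorem \ref{sectors}, it is essentially surjective and
$$\dim\Hom(\rho_\hh,\rho_\kk)=\dim\Hom_G(\hh,\kk).$$
So it is an equivalence.

It remains to compute the braiding. By naturality, we may assume that $\hh$ and $\kk$ are irreducible, so that each is even or odd. Let $\{w_j\}$ be the basis of $\kk$. Choose a multiplet in $\F(K)$ whose basis $\{\tilde w_j\}$ transforms in the same way. Then we can take $u=\sum_j\tilde w_jw_j^*$. By graded locality,
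$$\varepsilon(\rho_\hh,\rho_\kk)=\sum_{i,j,k}w_k\tilde w_k^*\,v_i\,\tilde w_jw_j^*\,v_i^*=\pm\sum_{i,j}w_jv_iw_j^*v_i^*,$$
with the minus sign exactly when both multiplets are odd. This operator corresponds to the map $v_iw_j\mapsto\pm w_jv_i$, which is the symmetry of $\Rep(G,-1)$.
\end{proof}

\begin{cor}\label{realize}
Let $G$ be a compact Lie group and $z\in G$ a central element of order two. Then there is a split M\"obius covariant local net whose representations are all completely reducible and whose category of sectors is $\Rep(G,z)$. In particular, every unitary symmetric fusion category with a simple object of twist $-1$ is the category of sectors of such a net.
\end{cor}

\begin{proof}
Choose an irreducible unitary representation $\sigma$ of $G$ with $\sigma(z)=-1$, and a faithful finite-dimensional unitary representation $\beta$ of $G/\langle z\rangle$. Let $E$ be the real space underlying $\sigma\otimes(\C\oplus\beta)$. Then $G$ acts faithfully on $E$, and $z$ acts as $-1$. The net $\A_G$ is split, and Theorems \ref{sectors} and \ref{category} apply.

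By \cite{DR2}, every unitary symmetric fusion category is equivalent to $\Rep(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$. It has a simple object of twist $-1$ exactly when $z\ne1$.
\end{proof}

\begin{cor}\label{counter}
Each net $\A_G$ is split and has at most countably many irreducible sectors, all of which have finite dimension and conjugates. None of these nets is completely rational. For $E=\R$ and $G=\{\pm1\}$, there are exactly two irreducible sectors, both of dimension one, and all monodromies are trivial.
\end{cor}

\begin{proof}
A completely rational net has a nondegenerate braiding \cite{KLM}. But $\A_G$ has a sector other than the vacuum sector, and its braiding is symmetric. The other statements follow from Theorems \ref{sectors} and \ref{category}.
\end{proof}

\begin{rema}
By Corollary \ref{counter}, the nets $\A_G$ satisfy every hypothesis of the dichotomy in \cite{LX} except diffeomorphism covariance, and they satisfy neither of its alternatives. For finite $G$, the monodromy matrix of \cite{R} has entries $\dim\sigma_1\dim\sigma_2$, so it has rank one. For $G=SO(2)$ and $E=\R^2$, the irreducible sectors are automorphisms and form the group $\Z$. Our construction needs $-1\in G$ in order to give a local net, so it always produces a fermionic sector. We do not know whether $\Rep(G,1)$ can be the full category of sectors of a net for a nontrivial group $G$.
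\end{rema}

\end{document}
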